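\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[subsection]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{subsection}

\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Ind}{\operatorname{Ind}}
\newcommand{\cInd}{\operatorname{c-Ind}}
\newcommand{\gr}{\operatorname{gr}}
\newcommand{\fA}{\mathfrak{A}}
\newcommand{\fB}{\mathfrak{B}}
\newcommand{\fH}{\mathfrak{H}}
\newcommand{\fJ}{\mathfrak{J}}
\newcommand{\fK}{\mathfrak{K}}
\newcommand{\fP}{\mathfrak{P}}
\newcommand{\fQ}{\mathfrak{Q}}
\newcommand{\fs}{\mathfrak{s}}
\newcommand{\fx}{\mathfrak{x}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cV}{\mathcal{V}}
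\newcommand{\cW}{\mathcal{W}}
\newcommand{\wt}{\widetilde}

\title{A short construction of types for unramified $p$-adic unitary groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $G$ be a symplectic or unramified unitary group over a non-archimedean local field of odd residual characteristic. Kariyama attached simple types to good skew simple strata and showed that they are types in the sense of Bushnell--Kutzko. We give a short proof of this theorem, including the existence of $\beta$-extensions. It uses a single lattice chain and no relation in any Hecke algebra. The main step is to evaluate a constant term at an extremal double coset.
\end{abstract}

\vspace{2mm}
\begin{center}
I{\scriptsize NTRODUCTION}
\end{center}

Let $F$ be a non-archimedean local field of residual characteristic $p$. For $GL(N,F)$, Bushnell--Kutzko \cite{BK1} associate with a simple stratum $[\fA,n,0,\beta]$ compact open subgroups $H^1\subset J^1\subset J$. A simple character $\theta$ of $H^1$ lies in a unique irreducible representation $\eta$ of $J^1$. A $\beta$-extension is an extension $\kappa$ of $\eta$ to $J$ that is intertwined by the centralizer of $\beta$. Tensoring $\kappa$ with a suitable cuspidal representation $\sigma$ of $J/J^1$ gives a simple type $\lambda$. The stratum also determines a parabolic subgroup $P=MN$, and $\lambda$ is induced from a pair $(J_P,\lambda_P)$ which is a cover, in the sense of \cite{BK2}, of a supercuspidal type in $M$.

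For a classical group $G$ with $p\ne2$, the representations $\theta$ and $\eta$ are due to Stevens \cite{St1}, and Blondel \cite{Bl1} constructed covers for the Siegel Levi subgroup of a symplectic group. Kariyama \cite{Ka} treated symplectic and unramified unitary groups, for $p\ne2,3$ and a class of strata which he called good. He constructed $\beta$-extensions \cite[3.2.6]{Ka}. His main theorem \cite[6.2.2]{Ka} says that, when $\fA$ is principal, $(J_P,\lambda_P)$ and $(J,\lambda)$ are $[M,\pi]_G$-types. The case $M=G$ yields supercuspidal representations \cite[5.6.1]{Ka}.

Much more general results are now known. Stevens \cite{St2} constructed all supercuspidal representations of classical groups, and Miyauchi--Stevens \cite{MS} constructed types for all Bernstein components; see \cite{SY} and \cite{HKSS} for recent developments. In these works $\beta$-extensions are defined by transfer from vertices of the building of the centralizer. The cover property is obtained in \cite{St2,MS}, following \cite{GKS}, by passing through a chain of Levi subgroups, embedding the Hecke algebras of two finite reductive groups into that of the pair, and using their quadratic relations to produce an invertible element.

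In this paper we prove Kariyama's theorem without any of these steps. Assume $p\neq 2$, and let the stratum be good with $\fA$ principal. We show that $\eta$ has a $\beta$-extension (Theorem \ref{beta}). We also show that, for \emph{any} extension $\kappa$ and \emph{any} irreducible cuspidal $\sigma$, the pairs $(J_P,\lambda_P)$ and $(J,\lambda)$ are $[M,\pi]_G$-types (Theorem \ref{main}). From the theory of simple characters we take only their basic properties and the intertwining of $\eta$, as listed in 1.3.

The main point is that an upper bound for the intertwining is enough. Suppose that every double coset supporting the Hecke algebra of $\lambda_P$ meets the normalizer of $M$. For a nonzero $\phi$ in this algebra and an extremal element $w$ of its support, $\int_N\phi(wu)\,du$ is a positive multiple of $\phi(w)$. Hence no nonzero direct summand of $\cInd_{J_P}^G\lambda_P$ is killed by the Jacquet functor, and the Bernstein decomposition gives the theorem. For $\beta$-extensions, we restrict to a minimal Levi subgroup, where the obstruction to intertwining can be read off from a determinant.

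Several of the ideas have precedents. The extremal argument is modelled on the triangularity of the Satake transform and of its Iwahori analogue \cite{HKP}. The resulting criterion, Theorem \ref{criterion}, should be compared with \cite[(7.2)]{BK2}, which treats intertwining by $M$ alone; we do not know an earlier statement of it. Proposition \ref{heis} follows \cite[(7.2)]{BK1}, and the reduction to a Sylow subgroup in Proposition \ref{ext} follows \cite[(5.2.4)]{BK1}. Jacquet restriction of $\beta$-extensions is studied in \cite{Bl2}, and normalization by determinants is used in \cite{BHS,SY}. The use of cuspidality in Proposition \ref{bound} is that of Morris \cite[4.13]{Mo2}, and Stevens \cite{St2} observed that this step depends only on a pro-$p$ subgroup.

Section 1 fixes notation and states what we quote. Section 2 treats Iwahori decompositions, and section 3 constructs $\beta$-extensions. Section 4 bounds the intertwining of a simple type. In section 5 we prove the criterion and deduce the main theorem.

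\section{Preliminaries}

\subsection{}
Throughout, $p\ne 2$ and $F/F_0$ is an unramified extension of degree 1 or 2. Let $(V,h)$ be a non-degenerate skew-hermitian space for $F/F_0$ with no anisotropic part. Put $A=\End_F(V)$ and $\wt G=A^\times$. The group $G=U(V,h)$ is the fixed group of $\gamma:g\mapsto\bar g^{-1}$, where the bar is the adjoint involution. Representations are smooth and complex.

Write ${}^gX=gXg^{-1}$ and ${}^g\rho(x)=\rho(g^{-1}xg)$. For finite-dimensional representations $\rho,\rho'$ of a compact open subgroup $X$, put
\[
I_g(\rho,\rho')=\Hom_{X\cap{}^gX}(\rho,{}^g\rho'),\qquad I_g(\rho)=I_g(\rho,\rho),
\]
and let $I_G(\rho)$ be the set of $g\in G$ with $I_g(\rho)\ne0$. If $Y\supset X$ is a compact open subgroup, Mackey's formula gives
\begin{equation}\label{mackey}
\dim I_g(\Ind_X^Y\rho,\Ind_X^Y\rho')=\sum_{g'\in X\backslash YgY/X}\dim I_{g'}(\rho,\rho').
\end{equation}

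Let $\pi$ be an irreducible supercuspidal representation of a Levi subgroup $M$, with inertial class $\fs=[M,\pi]_G$. A pair $(X,\rho)$ with $\rho$ irreducible is an \emph{$\fs$-type} if the irreducible representations of $G$ containing $\rho$ are exactly those with inertial support $\fs$. We use the following general facts \cite{Be,Cs,Cy}.
\begin{enumerate}
\item[(G1)] Every representation of $G$ is a direct sum $\cV^{\fs}\oplus\cV'$, where all irreducible subquotients of $\cV^{\fs}$, and none of $\cV'$, have inertial support $\fs$. The same holds for $M$. Parabolic induction sends representations with $\cV=\cV^{[M,\pi]_M}$ to representations with $\cV=\cV^{\fs}$.
\item[(G2)] An irreducible representation with inertial support $\fs$ embeds in $\Ind_{P}^G\pi'$, for some parabolic subgroup $P$ with Levi component $M$ and some unramified twist $\pi'$ of $\pi$.
\item[(G3)] Let $\mathbf J$ be an open subgroup of $M$ which contains the centre and is compact modulo it. If $\Lambda$ is an irreducible representation of $\mathbf J$ with $I_M(\Lambda)=\mathbf J$, then $\cInd_{\mathbf J}^M\Lambda$ is irreducible and supercuspidal.
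\end{enumerate}

\subsection{}
Let $[\fA,n,0,\beta]$ be a skew simple stratum in $A$. Thus $\bar\beta=-\beta$, the algebra $E=F[\beta]$ is a field, and $\fA$ is the hereditary order of a self-dual chain $\cL=\{L_k\}_{k\in\mathbb Z}$ of $\mathfrak o_E$-lattices. Let $\fP$ be the radical of $\fA$, let $B=\End_E(V)$, and put
\[
\fB=\fA\cap B,\quad \fQ=\fP\cap B,\quad G_E=B\cap G,\quad K=\fB\cap G,\quad K^1=(1+\fQ)\cap G.
\]
Let $\fK(\fB)$ be the group of elements of $B^\times$ that permute the lattices of $\cL$, and $E_0$ the fixed field of the involution on $E$. Then $G_E$ is the unitary group of a skew-hermitian form $h_E$ for $E/E_0$, and $h$ is obtained by composing $h_E$ with a linear form on $E$.

We assume that the stratum is \emph{good} \cite[Definition 2.2.1]{Ka}: $E/E_0$ is unramified, $\dim_EV=2r$ is even, and some lattice $L_0\in\cL$ is its own dual for $h_E$. Let $\varpi$ be a uniformizer of $E_0$ and $\nu_E$ the normalized valuation. The chain defines a self-dual flag in the hyperbolic space $L_0/\varpi L_0$. Lifting a Witt basis adapted to this flag \cite[Proposition 1.7]{Mo1}, we get a Witt basis $v_{\pm1},\dots,v_{\pm r}$ of $V$ and real numbers $\alpha_j$ such that
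\[
\cL=\Bigl\{\bigoplus_j\mathfrak p_E^{\lceil s-\alpha_j\rceil}v_j \Bigm| s\in\mathbb R\Bigr\},\qquad |\alpha_j|<\tfrac12,\quad \alpha_{-j}=-\alpha_j,\quad \alpha_j\ge0\ \ (j>0).
\]
The fibres of $j\mapsto\alpha_j$ are called \emph{blocks}. Their $E$-spans give a decomposition $V=V^1\oplus\dots\oplus V^e$. Every $L_k$ is the direct sum of the $L_k\cap V^i$, and $L_k$ differs from $L_{k+1}$ in exactly one summand $V^{i(k)}$. Each $i$ occurs as some $i(k)$.

We also assume that $\fA$ is \emph{principal}, that is, all blocks have the same size $f$. Then $K/K^1$ is $GL(f,k_E)^{[e/2]}$, with an additional factor $U(f,k_{E_0})$ when $e$ is odd.

Let $M$ be the Levi subgroup of $G$ stabilizing every $V^i$, and $M_0\subset M$ the one stabilizing every $Ev_j$. We have $K=(K\cap M)K^1$. Fix parabolic subgroups $P=MN$ and $Q_0=M_0U_0\subset P$ with these Levi components.

Let $\cN$ be the group of monomial matrices in $G_E$, and let $T=K\cap M_0\simeq(\mathfrak o_E^\times)^r$. Then $\cN/T$ is the affine Weyl group of type $C_r$, and $G_E=K\cN K$. For $i\ne j$ let $u_{ij}(c)\in G_E$ be the root element sending $v_j$ to $v_j+cv_i$; here $c\in E$, and $c\in E_0$ if $i=-j$. We have
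\begin{equation}\label{root}
u_{ij}(c)\in K\iff\nu_E(c)\ge\alpha_j-\alpha_i,\qquad u_{ij}(c)\in K^1\iff\nu_E(c)>\alpha_j-\alpha_i.
\end{equation}

\subsection{}
We quote the following from \cite[\S\S3.1--3.3]{BK1} and \cite[\S3]{St1}; for (S3) see \cite[3.28--3.31]{St1}. Objects of $G$ carry no subscript here, whereas in \cite{Ka} they carry a minus sign.
\begin{enumerate}
\item[(S1)] The stratum defines lattices $\fQ\subset\fH^1\subset\fJ^1\subset\fP$. Both $\fH^1$ and $\fJ^1$ are $\fB$-bimodules, stable under the involution and normalized by $\fK(\fB)$, and $\fJ^1\fJ^1\subset\fH^1$. Put $\wt H^1=1+\fH^1$, $\wt J^1=1+\fJ^1$ and $\wt J=(\fB+\fJ^1)^\times=\fB^\times\wt J^1$. Their intersections with $G$ are $H^1$, $J^1$ and $J$. We have $J=KJ^1$ and $K\cap J^1=K^1\subset H^1$.
\item[(S2)] A skew simple character $\theta$ of $H^1$ is the restriction of a $\gamma$-invariant simple character $\wt\theta$ of $\wt H^1$. The group $\fK(\fB)\wt J^1$ normalizes $\wt H^1$ and $\wt\theta$.
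\item[(S3)] The pairing $(x,y)\mapsto\theta([x,y])$ on the abelian $p$-group $J^1/H^1$ is non-degenerate. Hence there is a unique irreducible representation $\eta$ of $J^1$ containing $\theta$. The dimension of $I_g(\eta)$ is $1$ if $g\in J^1G_EJ^1$, and $0$ otherwise.
\end{enumerate}
We fix $\theta$, and so $\eta$.

\section{Iwahori decompositions}

\subsection{}
Let $M'$ be $M$ or $M_0$. A parabolic subgroup $Q=M'U$ with Levi component $M'$ is the intersection of $G$ with a block triangular group $\wt M'\wt U$, defined by an ordering of the summands of $V$ that is reversed by duality. Let $U^-$ and $\wt U^-$ be the opposite unipotent radicals. The involution $\gamma$ preserves $\wt U^-$, $\wt M'$ and $\wt U$, and the product map $\wt U^-\times\wt M'\times\wt U\to\wt G$ is injective.

\begin{defn}
A pair $(X,\rho)$ is \emph{$M'$-decomposed} if, for every such $Q$,
\[
X=(X\cap U^-)(X\cap M')(X\cap U)
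\]
and $\rho$ is trivial on $X\cap U$.
\end{defn}

\begin{lem}\label{levi}
If $(X,\rho)$ and $(X,\rho')$ are $M'$-decomposed and $g\in G$ normalizes $M'$, then $I_g(\rho,\rho')=\Hom_{X\cap{}^gX\cap M'}(\rho,{}^g\rho')$.
\end{lem}
\begin{proof}
The pair $({}^gX,{}^g\rho')$ is also $M'$-decomposed. By uniqueness of the factors, $X\cap{}^gX$ has an Iwahori decomposition. Both representations are trivial on its two unipotent factors.
\end{proof}

The projections onto the lines $Ev_j$ lie in $\fB$. So $\fH^1$ and $\fJ^1$ are the direct sums of their matrix blocks relative to $M'$.

\begin{lem}\label{gauss}
Let $\fx$ be a lattice with $\fH^1\subset\fx\subset\fJ^1$ which is the direct sum of its matrix blocks relative to $M'$. Then $G\cap(1+\fx)$ has an Iwahori decomposition for every $Q$. Moreover, $(H^1,\theta)$ is $M'$-decomposed.
\end{lem}
\begin{proof}
Since $\fx\fx\subset\fx\subset\fP$, the set $1+\fx$ is a group, and Gaussian elimination writes each of its elements as $u^-mu$ with all three factors in $1+\fx$. If the element is fixed by $\gamma$, so are the factors, by uniqueness.

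The group $\wt H^1\cap\wt U$ is generated by subgroups $1+(\fH^1\cap\Hom_F(Ev_j,Ev_i))$ with $i\ne j$. Consider the element of $\fB^\times$ that negates $v_i$ and fixes the other basis vectors. It inverts this subgroup and fixes $\wt\theta$. As $p$ is odd, $\wt\theta$ is trivial on the subgroup.
\end{proof}

\subsection{}
Put $J_Q^1=(J^1\cap Q)H^1$. Let $C$ be a subgroup of $K\cap M'$, and let $\tau$ be a finite-dimensional representation of $CJ^1$ on which $H^1$ acts by $\theta$. The group $CJ_Q^1$ acts on the $(J^1\cap U)$-fixed vectors of $\tau$; call this representation $\tau_Q$. For $C=\{1\}$ and $\tau=\eta$ we obtain $\eta_Q$.

\begin{prop}\label{heis}
The pair $(CJ_Q^1,\tau_Q)$ is $M'$-decomposed, and $\tau_Q$ induces $\tau$. The restriction of $\eta_Q$ to $J^1\cap M'$ is the unique irreducible representation of that group containing $\theta|H^1\cap M'$.
\end{prop}
\begin{proof}
By Lemma \ref{gauss}, $J^1/H^1=S^-\oplus S^0\oplus S^+$, where the summands are the images of $J^1\cap U^-$, $J^1\cap M'$ and $J^1\cap U$. The commutators of $J^1\cap Q$ with $J^1\cap U$ lie in $H^1\cap U$, where $\theta$ is trivial. So $S^0\oplus S^+$ is orthogonal to $S^+$, and likewise $S^0\oplus S^-$ is orthogonal to $S^-$. Non-degeneracy forces $|S^+|=|S^-|$. Hence $(S^+)^\perp=S^0\oplus S^+=J_Q^1/H^1$, and the pairing is non-degenerate on $S^0$.

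Extend $\theta$ to the normal subgroup $H^1(J^1\cap U)$ of $J^1$, trivially on $J^1\cap U$. Its stabilizer in $J^1$ is $J_Q^1$, and its conjugates are all the extensions of $\theta$ to this subgroup. So $\tau$ is the direct sum of the translates of $\tau_Q$ by $J^1/J_Q^1$. Since $C\cap J^1\subset H^1$, this says that $\tau_Q$ induces $\tau$.

We have $J_Q^1=G\cap(1+\fx)$, where $\fx$ agrees with $\fH^1$ in the matrix blocks of $\wt U^-$ and with $\fJ^1$ in the others. So $J_Q^1$, and therefore $CJ^1_Q$, has an Iwahori decomposition for every parabolic subgroup $M'U'$, with unipotent factors in $J_Q^1$. As $U'=(U'\cap U^-)(U'\cap U)$, uniqueness of the factors gives
\[
J_Q^1\cap U'\subset(H^1\cap U^-)(J^1\cap U),
\]
and $\tau_Q$ is trivial on this set.

Finally, $\eta_Q$ is irreducible because it induces $\eta$. Being decomposed, it stays irreducible on $J^1\cap M'$. Uniqueness follows from the non-degeneracy of $S^0$.
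\end{proof}

\subsection{}
Write $\eta_0$ for the restriction of $\eta_{Q_0}$ to $J^1\cap M_0$.

\begin{lem}\label{norm}
Every $w\in\cN$ normalizes $J^1\cap M_0$, and ${}^w\eta_0\simeq\eta_0$.
\end{lem}
\begin{proof}
Since $\fA$ is principal, $\fK(\fB)$ contains a monomial matrix that permutes the blocks cyclically. It also contains $E^\times$ and the permutations within each block. So for each $j$ there is a monomial $k\in\fK(\fB)$ with $kv_j=wv_j$. Then $w$ and $k$ conjugate the factor $\Aut_F(Ev_j)$ of $\wt M_0$ in the same way. Now $\wt J^1\cap\wt M_0$ and $\wt H^1\cap\wt M_0$ are the products of their intersections with these factors. By (S1) and (S2), $w$ normalizes both groups and fixes $\wt\theta$ on the second. Intersect with $G$ and use the uniqueness of $\eta_0$.
\end{proof}

\begin{prop}\label{etaP}
We have $I_G(\eta_P)=J_P^1G_EJ_P^1$.
\end{prop}
\begin{proof}
By Lemmas \ref{levi} and \ref{norm}, $\cN$ intertwines $\eta_{Q_0}$. The representation of $J_P^1$ induced by $\eta_{Q_0}$ is irreducible, since it induces $\eta$. It is therefore $\eta_P$, which contains $\eta_{Q_0}$. By \eqref{mackey}, $\cN$ intertwines $\eta_P$. The group $K=(K\cap M)K^1$ normalizes $\eta_P$, so all of $G_E=K\cN K$ intertwines $\eta_P$. Now apply \eqref{mackey} to $J_P^1\subset J^1$. By (S3), no further double coset can intertwine $\eta_P$.
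\end{proof}

\section{Beta extensions}

\subsection{}
An extension $\kappa$ of $\eta$ to $J$ is a \emph{$\beta$-extension} if $G_E\subset I_G(\kappa)$. We first disregard this condition.

\begin{prop}\label{ext}
The representation $\eta$ extends to $J$.
\end{prop}
\begin{proof}
Since $J$ fixes $\theta$, it fixes $\eta$, and the obstruction is a class in the group $H^2(J/J^1,\mathbb C^\times)$. Both $\dim\eta$ and the order of $\det\eta$ are powers of $p$. Taking determinants shows that the class has $p$-power order. The group $Y=K\cap U_0$ maps onto a Sylow $p$-subgroup of $J/J^1$, so it suffices to extend $\eta$ to $YJ^1$.

Conjugation by $Y$ fixes $\theta$, and changes elements of $J^1\cap Q_0$ only by elements of $J^1\cap U_0$. It therefore does not change the homomorphism $\eta_{Q_0}$, which is moreover trivial on $Y\cap J^1$. So $\eta_{Q_0}$ extends to $YJ_{Q_0}^1$, with $Y$ acting trivially. Inducing to $YJ^1$ gives an extension of $\eta$.
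\end{proof}

\subsection{}
Let $\kappa$ be any extension of $\eta$ to $J$, and let $w\in\cN$. The group $J\cap{}^wJ$, which contains $T$, acts on the line $I_w(\eta)$ by
\[
S\mapsto{}^w\kappa(g)\,S\,\kappa(g)^{-1}=\chi_w(g)S.
\]
The character $\chi_w$ is trivial on $J^1\cap{}^wJ^1$, and $w$ intertwines $\kappa$ if and only if $\chi_w=1$.

\begin{lem}\label{unip}
The character $\chi_w$ is trivial on every root element $u=u_{ij}(c)$ of $K\cap{}^wK$.
\end{lem}
\begin{proof}
There is $t=\mathrm{diag}(t_k)\in T$ with $tut^{-1}=u^{-1}$. If $i\ne-j$, take $t_{\pm i}=-1$ and the other entries $1$. If $i=-j$, take a unit $t_j$ with $t_j\bar t_j=-1$, which exists because $E/E_0$ is unramified. Hence $\chi_w(u)^2=1$, and $u$ lies in a pro-$p$ group.
\end{proof}

\begin{lem}\label{gen}
The group $J\cap{}^wJ$ is generated by $J^1\cap{}^wJ^1$, by $T$, and by the root elements of $K\cap{}^wK$.
\end{lem}
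\begin{proof}
For $a\in A$, let $a^\flat\in B$ be the $E$-linear map that agrees with $a$ on the basis $(v_j)$. Then $(ba)^\flat=ba^\flat$ for $b\in B$, and $\fP^\flat\subset\fQ$. It follows that $g^\flat\in g\wt J^1$ for every $g\in\wt J=\fB^\times\wt J^1$. The same holds for ${}^w\wt J$, since the basis also splits the chain $w\cL$.

So for $g\in J\cap{}^wJ$ the set $B\cap g(\wt J^1\cap{}^w\wt J^1)$ is not empty. It is a $\gamma$-stable coset of a pro-$p$ group. Since $p$ is odd, it contains a $\gamma$-fixed element. This proves
\[
J\cap{}^wJ=(K\cap{}^wK)(J^1\cap{}^wJ^1).
\]

The group $K\cap{}^wK$ is the fixer in $G_E$ of two points of the standard apartment. By \cite[3.1.1]{Ti} it is generated by its root elements and its intersection with $\cN$. The fixer of these points in the affine Weyl group $\cN/T$ is generated by reflections, and each of these reflections is represented by a product of three root elements of $K\cap{}^wK$.
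\end{proof}

\subsection{}
It remains to control $\chi_w$ on $T$.

\begin{thm}\label{beta}
The representation $\eta$ has a $\beta$-extension.
\end{thm}
\begin{proof}
Write $T=\mu\times(T\cap K^1)$, where $\mu\simeq(k_E^\times)^r$ consists of the elements of order prime to $p$. Take any extension $\kappa$. Apply Proposition \ref{heis} with $C=T$, and let $\kappa_0$ be the restriction of $\kappa_{Q_0}$ to $T(J^1\cap M_0)$. It extends $\eta_0$, so its dimension $d$ is a power of $p$. Put $\delta=\det\kappa_0|\mu$. We claim that
\begin{equation}\label{det}
{}^w\delta=\delta\cdot(\chi_w|\mu)^d\qquad(w\in\cN).
\end{equation}
Indeed, by Lemma \ref{norm}, ${}^w\kappa_0\simeq\kappa_0\otimes\epsilon$ for a character $\epsilon$ of $\mu\simeq TJ^1/J^1$. Thus ${}^w\delta=\delta\epsilon^d$. By Lemma \ref{levi}, $I_w(\kappa_{Q_0}\otimes\epsilon,\kappa_{Q_0})\ne0$. By \eqref{mackey}, $I_w(\kappa\otimes\epsilon,\kappa)\ne0$ for the group $TJ^1$. A nonzero element of this space spans $I_w(\eta)$, and $\mu$ acts on it by $\epsilon$. This proves \eqref{det}.

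If $w\in\cN\cap K$ then $\chi_w=1$. So $\delta$ is invariant under the Weyl group of $K/K^1$. Write $\delta(t)=\prod_{j>0}\delta_j(t_j)$. The characters $\delta_j$ agree within each block, so on a factor $GL(f,k_E)$ the character $\delta$ is a function of the determinant. On the unitary factor we have in addition $\delta_j(t)=\delta_j(\bar t^{-1})$. So $\delta_j$ is trivial on norms, that is, on $k_{E_0}^\times$, and $\delta$ is again a function of the determinant $\prod t_j/\bar t_j$. Therefore $\delta$ extends to a character $\psi$ of $J/J^1$.

Choose $a$ with $ad\equiv-1\pmod{|\mu|}$ and replace $\kappa$ by $\kappa\otimes\psi^a$. This replaces $\delta$ by $\delta^{1+ad}=1$. Since $d$ is prime to $|\mu|$, \eqref{det} shows that every $\chi_w$ is now trivial on $\mu$, and so on $T$. By Lemmas \ref{unip} and \ref{gen}, $\chi_w=1$. Thus $G_E=K\cN K$ intertwines $\kappa$.
\end{proof}

\section{Simple types}

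\subsection{}
Let $\kappa$ be any extension of $\eta$ to $J$, and let $\sigma$ be the inflation to $J$ of any irreducible cuspidal representation of $J/J^1\simeq K/K^1$. The representation
\[
\lambda=\kappa\otimes\sigma
\]
is irreducible, by Clifford theory. The \emph{simple types} of \cite[Definition 5.3.1]{Ka} are the special case in which $\kappa$ is a $\beta$-extension and the components of $\sigma$ on the factors $GL(f,k_E)$ are equal.

Since $J=(K\cap M)J^1$, Proposition \ref{heis} applies with $C=K\cap M$. We have $J\cap N=J^1\cap N$, and
\[
J_P:=CJ_P^1=(J\cap P)H^1
\]
contains $K$. The representation $\lambda_P$ of $J_P$ on the $(J\cap N)$-fixed vectors is $M$-decomposed and induces $\lambda$. In particular it is irreducible, and so is its restriction $\lambda_M$ to $J_M=J_P\cap M=J\cap M$. These are the objects of \cite[Definition 5.6.2]{Ka}.

\subsection{}
Let $\cW$ be the group of all elements of $G$ that permute the spaces $V^i$. Let $D$ be the group of elements of $G$ that act on each $V^i$ by a power of $\varpi$.

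\begin{prop}\label{bound}
Every double coset of $J_P$ in $I_G(\lambda_P)$ contains an element $w\in\cW$ which, if it lies in $M$, lies in $D(K\cap M)$.
\end{prop}
\begin{proof}
The restriction of $\lambda_P$ to $J_P^1$ is a multiple of $\eta_P$. By Proposition \ref{etaP}, the double coset contains some $w\in\cN$, and by \eqref{mackey}, $w$ intertwines $\lambda$.

As $\sigma$ is trivial on $J^1$, a nonzero element of $I_w(\lambda)$ has the form $S\otimes S'$, where $S$ spans $I_w(\eta)$ and $S'\ne0$ is an endomorphism of the space of $\sigma$. Let $u$ be a root element of $K\cap{}^wK^1$. Then ${}^w\sigma(u)=1$, and $\chi_w(u)=1$ by Lemma \ref{unip}. Hence
\begin{equation}\label{coinv}
S'\sigma(u)=S'.
\end{equation}

Write $w^{-1}v_j=c_jv_{s(j)}$ and put $\alpha'_j=\alpha_{s(j)}+\nu_E(c_j)$, so that $\alpha'_{-j}=-\alpha'_j$. Suppose that $i$ and $j$ lie in the same block and $\alpha_i'>\alpha_j'$. By \eqref{root}, $u_{ij}(c)\in K\cap{}^wK^1$ for all integral $c$. The images of these elements generate the unipotent radical of the parabolic subgroup of $K/K^1$ defined by ordering each block according to $\alpha'$. By \eqref{coinv} and cuspidality, this parabolic subgroup is not proper. So $\alpha'$ is constant on each block.

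Since $|\alpha_j|<\frac12$, both $\alpha_{s(j)}$ and $\nu_E(c_j)$ are then constant on each block. Thus the bijection $s$ maps blocks into blocks, and so permutes them. This gives $w\in\cW$. If $w\in M$, the constancy of $\nu_E(c_j)$ gives $w\in D(K\cap M)$.
\end{proof}

\section{Hecke algebras and types}

\subsection{}
In 5.1 and 5.2, $(X,\rho)$ is any $M$-decomposed pair with $X\subset\fA^\times\cap G$ and $\rho$ irreducible. Put $X_M=X\cap M$ and $\rho_M=\rho|X_M$. Fix a Haar measure on $V$, and for $g\in G$ put
\[
\omega_{kl}(g)=\mathrm{vol}(L_k\cap gL_l)\qquad(k,l\in\mathbb Z).
\]
The family $\omega(g)=(\omega_{kl}(g))$ depends only on $XgX$. We order such families componentwise.

\begin{lem}\label{tri}
Let $w,w'\in\cW$ and $u\in N$, with $wu\in Xw'X$. Then $\omega(w')\le\omega(w)$. If equality holds, then
\[
wu\in(X\cap{}^wN)\,w\,(X\cap N)\qquad\text{and}\qquad w'\in X_MwX_M.
\]
\end{lem}
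\begin{proof}
For a lattice $Y$ in $V$, let $\gr Y\subset\bigoplus V^i=V$ be the associated graded lattice for the flag stabilized by $P$. It has the same volume as $Y$, and $\gr(uY)=\gr Y$. The lattices $Y=w^{-1}L_k$ and $Y'=L_l$ are equal to their graded lattices. Hence
\[
\gr(Y\cap uY')\subset\gr Y\cap\gr(uY')=Y\cap Y'.
\]
Taking volumes gives $\omega(w')=\omega(wu)\le\omega(w)$.

Next, $\omega(w)$ determines how $w$ permutes the $V^i$. Fix $l$. The index
\[
\omega_{k,l}(w)/\omega_{k,l+1}(w)=[L_k\cap wL_l:L_k\cap wL_{l+1}]
\]
depends on $k$ only through $L_k\cap wV^{i(l)}$. It exceeds $1$ for $k\ll0$ and equals $1$ for $k\gg0$. So it changes between some $k$ and $k+1$, and for any such $k$ we have $wV^{i(l)}=V^{i(k)}$.

Suppose now that $\omega(w')=\omega(w)$. Then $m=w^{-1}w'$ lies in $M$, and $u=x_1mx_2$ with $x_1\in w^{-1}Xw$ and $x_2\in X$. Both groups have Iwahori decompositions for $P$. Write $x_1=u_1m_1u_1^-$ and $x_2=u_2^-m_2u_2$ accordingly. Then
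\[
u_1^{-1}uu_2^{-1}=m_1u_1^-mu_2^-m_2\in N\cap MN^-=\{1\}.
\]
So $u=u_1u_2$ and $m=m_1^{-1}m_2^{-1}$, which are the two assertions.
\end{proof}

\subsection{}
Let $\mathcal H(G,\rho)$ be the space of compactly supported functions $\phi:G\to\End(\rho)$ with $\phi(xgx')=\rho(x)\phi(g)\rho(x')$ for $x,x'\in X$. Their supports lie in $I_G(\rho)$. Let $\Pi=\cInd_X^G\rho$, with $G$ acting by right translation. The $X$-homomorphisms $\rho\to\Pi$ are exactly the maps $v\mapsto\phi(\cdot)v$ with $\phi\in\mathcal H(G,\rho)$.

\begin{prop}\label{const}
Suppose that $I_G(\rho)\subset X\cW X$. Then every nonzero $X$-homomorphism $\rho\to\Pi$ has nonzero image in the Jacquet module $\Pi_N$.
\end{prop}
\begin{proof}
Let $\phi\ne0$. Its support is a finite union of double cosets $XwX$ with $w\in\cW$. Choose such a $w$ with $\omega(w)$ minimal. If $u\in N$ and $\phi(wu)\ne0$, then $wu\in Xw'X$ for some $w'\in\cW$ in the support. By Lemma \ref{tri} and minimality, $wu\in(X\cap{}^wN)w(X\cap N)$. Since $\rho$ is trivial on both unipotent factors, $\phi(wu)=\phi(w)$. Therefore
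\[
\int_N\phi(wu)\,du=c\,\phi(w)\qquad\text{with }c>0.
\]
The linear map $\Phi\mapsto\int_N\Phi(wu)\,du$ on $\Pi$ factors through $\Pi_N$, and we have just seen that it does not kill every $\phi(\cdot)v$.
\end{proof}

\begin{thm}\label{criterion}
Suppose that $I_G(\rho)\subset X\cW X$ and that $(X_M,\rho_M)$ is an $[M,\pi]_M$-type. Then $(X,\rho)$ is an $[M,\pi]_G$-type.
\end{thm}
\begin{proof}
Put $\fs=[M,\pi]_G$ and write $\Pi=\Pi^\fs\oplus\Pi'$ as in (G1). Suppose that $\Pi'\ne0$. Being a quotient of $\Pi$, it contains $\rho$. Being a subrepresentation of $\Pi$, its Jacquet module $\Pi'_N$ contains $\rho_M$, by Proposition \ref{const}. So $\Pi'_N$ has an irreducible subquotient containing $\rho_M$, and its component $\tau$ of class $[M,\pi]_M$ is nonzero. Frobenius reciprocity gives a nonzero map $\Pi'\to\Ind_P^G\tau$, contrary to (G1). Thus $\Pi=\Pi^\fs$. An irreducible representation containing $\rho$ is a quotient of $\Pi$, and so has inertial support $\fs$.

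The converse is the argument of Jacquet's lemma. Let $\cV$ be irreducible with inertial support $\fs$. By (G2) there is a parabolic subgroup $MU$ such that $\cV_U$ contains $\rho_M$. Since $X_M$ is compact, there is an $X_M$-map $\varphi:\rho_M\to\cV$ with nonzero image in $\cV_U$. Translating $\varphi$ by a suitable central element of $M$, we may assume that its image is fixed by $X\cap U^-$. As $(X,\rho)$ is decomposed, the average of $\varphi$ over $X\cap U$ then equals its average over $X$, and so is an $X$-map $\rho\to\cV$. It has the same image in $\cV_U$ as $\varphi$, so it is nonzero.
\end{proof}

\subsection{}
We return to the representation $\lambda$ of 4.1.

\begin{prop}\label{Mtype}
Let $\pi$ be any irreducible representation of $M$ containing $\lambda_M$. Then $\pi$ is supercuspidal, and $(J_M,\lambda_M)$ is an $[M,\pi]_M$-type.
\end{prop}
\begin{proof}
The order $\fB+\fJ^1$ contains the projections onto the $V^i$, and it is stable under the involution and under conjugation by $E^\times$. So $D$ normalizes $J_M$, and $J_M$ is the product of its intersections with the factors of $M$. These factors are the groups $\Aut_F(V^i)$ for $i\le e/2$, with a suitable numbering, and the isometry group of the middle summand when $e$ is odd.

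Let $m\in M$ intertwine $\lambda_M$. By Lemma \ref{levi} it intertwines $\lambda_P$, so $m\in J_PwJ_P$ with $w$ as in Proposition \ref{bound}. Then $\omega(m)=\omega(w)$, and Lemma \ref{tri} with $u=1$ gives $w\in J_MmJ_M\subset M$. Hence $w\in DJ_M$, and so $m\in DJ_M$.

Thus $I_M(\lambda_M)$ is the stabilizer $\mathbf J$ of $\lambda_M$ in $DJ_M$. This group contains the centre of $M$ and is compact modulo it. It is a product over the factors of $M$, and in each factor its quotient by the corresponding factor of $J_M$ is cyclic. So $\lambda_M$ extends to a representation $\Lambda$ of $\mathbf J$. By (G3), $\pi_0=\cInd_{\mathbf J}^M\Lambda$ is irreducible and supercuspidal.

The abelian group $\mathbf J/J_M$ acts on the nonzero finite-dimensional space $\Hom_{J_M}(\Lambda,\pi)$. Hence $\pi$ contains $\Lambda\otimes\chi$ for some character $\chi$ of $\mathbf J/J_M$. The valuations of the determinants on the $V^i$ embed $\mathbf J/J_M$ in $\mathbb Z^{[e/2]}$, so $\chi$ extends to an unramified character of $M$. By Frobenius reciprocity, $\pi\simeq\pi_0\otimes\chi$. Conversely, every unramified twist of $\pi_0$ contains $\lambda_M$.
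\end{proof}

\begin{thm}\label{main}
Suppose that $p\ne2$, and let $[\fA,n,0,\beta]$ be a good skew simple stratum with $\fA$ principal. Let $\lambda=\kappa\otimes\sigma$ be as in 4.1, for instance any simple type attached to the stratum. Let $\pi$ be an irreducible representation of $M$ containing $\lambda_M$. Then $\pi$ is supercuspidal, and both $(J_P,\lambda_P)$ and $(J,\lambda)$ are $[M,\pi]_G$-types. If $\fB$ is a maximal order, then $M=G$ and $\pi\simeq\cInd_J^G\lambda$.
\end{thm}
\begin{proof}
By Propositions \ref{bound} and \ref{Mtype}, Theorem \ref{criterion} applies to $(J_P,\lambda_P)$. Since $\lambda_P$ induces $\lambda$, a representation of $G$ contains $\lambda$ if and only if it contains $\lambda_P$. If $\fB$ is maximal, then $e=1$, $M=G$ and $D=\{1\}$, so $\mathbf J=J$ in the proof of Proposition \ref{Mtype}.
\end{proof}

The representation $\pi$ of \cite[Corollary 5.6.4]{Ka} contains $\lambda_M$ by its definition. So Theorem \ref{main} contains Theorems 5.6.1 and 6.2.2 of \cite{Ka}. We end with two complements, each of which uses one further known result.

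\begin{rem}
The pair $(J_P,\lambda_P)$ is also a $G$-cover of $(J_M,\lambda_M)$. For every parabolic subgroup $MU$, the proof of Proposition \ref{const} shows that
\[
\Hom_{J_P}(\lambda_P,\Pi)\longrightarrow\Hom_{J_M}(\lambda_M,\Pi_U),\qquad \Pi=\cInd_{J_P}^G\lambda_P,
\]
is injective. It is surjective by Bernstein's extension of Jacquet's lemma to all smooth representations (see \cite{Bu}). It carries the Hecke operator of a strongly positive central element $z$ of $M$ to a nonzero multiple of the action of $z$. That operator is therefore bijective on the regular module of the Hecke algebra, and hence invertible.
\end{rem}

\begin{rem}
Principality was needed only for Lemma \ref{norm}. For any $\fA$, identify $Ev_j$ with $E$. Then the intersections of $\wt H^1$ and $\wt J^1$ with $\Aut_F(Ev_j)$ are the groups attached to $\beta$ and the lattice chain $\{\mathfrak p_E^k\}$, and $\wt\theta$ restricts to its transfer (\cite[\S10]{BH}, \cite[Th\'eor\`eme 2.17]{SS}). These data do not depend on $j$ and are normalized by $E^\times$, which again gives Lemma \ref{norm}. With this input, Theorems \ref{beta} and \ref{main} hold for every good stratum.
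\end{rem}

\begin{thebibliography}{HKSS}

\bibitem[Be]{Be} Bernstein J. N.: {\it Le ``centre'' de Bernstein} (r\'edig\'e par P. Deligne), in Repr\'esentations des groupes r\'eductifs sur un corps local, Hermann, Paris, 1984, 1--32.
\bibitem[Bl1]{Bl1} Blondel C.: {\it $Sp(2N)$-covers for self-contragredient supercuspidal representations of $GL(N)$}, Ann. Sci. \'Ecole Norm. Sup. (4) {\bf 37} (2004) 533--558.
\bibitem[Bl2]{Bl2} Blondel C.: {\it Repr\'esentation de Weil et $\beta$-extensions}, Ann. Inst. Fourier {\bf 62} (2012); arXiv:1001.0129.
\bibitem[BHS]{BHS} Blondel C., Henniart G. and Stevens S.: {\it Jordan blocks of cuspidal representations of symplectic groups}, Algebra Number Theory {\bf 12} (2018); arXiv:1704.03545.
\bibitem[Bu]{Bu} Bushnell C. J.: {\it Representations of reductive $p$-adic groups: localization of Hecke algebras and applications}, J. London Math. Soc. (2) {\bf 63} (2001) 364--386.
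\bibitem[BH]{BH} Bushnell C. J. and Henniart G.: {\it Local tame lifting for $GL(N)$ I: simple characters}, Publ. Math. I.H.E.S. {\bf 83} (1996) 105--233.
\bibitem[BK1]{BK1} Bushnell C. J. and Kutzko P. C.: {\it The Admissible Dual of $GL(N)$ via Compact Open Subgroups}, Ann. Math. Stud. 129, Princeton Univ. Press, 1993.
\bibitem[BK2]{BK2} Bushnell C. J. and Kutzko P. C.: {\it Smooth representations of reductive $p$-adic groups: structure theory via types}, Proc. London Math. Soc. (3) {\bf 77} (1998) 582--634.
\bibitem[Cy]{Cy} Carayol H.: {\it Repr\'esentations cuspidales du groupe lin\'eaire}, Ann. Sci. \'Ecole Norm. Sup. (4) {\bf 17} (1984) 191--225.
\bibitem[Cs]{Cs} Casselman W.: {\it Introduction to the theory of admissible representations of $p$-adic reductive groups}, notes, 1974.
\bibitem[GKS]{GKS} Goldberg D., Kutzko P. and Stevens S.: {\it Covers for self-dual supercuspidal representations of the Siegel Levi subgroup of classical $p$-adic groups}, Int. Math. Res. Not. (2007); arXiv:math/0610785.
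\bibitem[HKP]{HKP} Haines T. J., Kottwitz R. E. and Prasad A.: {\it Iwahori--Hecke algebras}, J. Ramanujan Math. Soc. {\bf 25} (2010); arXiv:math/0309168.
\bibitem[HKSS]{HKSS} Helm D., Kurinczuk R., Skodlerack D. and Stevens S.: {\it Cuspidal endo-support and strong beta extensions}, arXiv:2604.01781.
\bibitem[Ka]{Ka} Kariyama K.: {\it On types for unramified $p$-adic unitary groups}, arXiv:0802.4308.
\bibitem[MS]{MS} Miyauchi M. and Stevens S.: {\it Semisimple types for $p$-adic classical groups}, Math. Ann. {\bf 358} (2014); arXiv:1212.0525.
\bibitem[Mo1]{Mo1} Morris L.: {\it Tamely ramified supercuspidal representations of classical groups. I. Filtrations}, Ann. Sci. \'Ecole Norm. Sup. (4) {\bf 24} (1991) 705--738.
\bibitem[Mo2]{Mo2} Morris L.: {\it Tamely ramified intertwining algebras}, Invent. Math. {\bf 114} (1993) 1--54.
\bibitem[SS]{SS} S\'echerre V. and Stevens S.: {\it Repr\'esentations lisses de $GL_m(D)$, IV: repr\'esentations supercuspidales}, J. Inst. Math. Jussieu {\bf 7} (2008); arXiv:math/0607298.
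\bibitem[SY]{SY} Skodlerack D. and Ye S.: {\it Semisimple types for quaternionic forms of $p$-adic classical groups and compatible beta-extensions}, arXiv:2607.01074.
\bibitem[St1]{St1} Stevens S.: {\it Semisimple characters for $p$-adic classical groups}, Duke Math. J. {\bf 127} (2005) 123--173.
\bibitem[St2]{St2} Stevens S.: {\it The supercuspidal representations of $p$-adic classical groups}, Invent. Math. {\bf 172} (2008) 289--352.
\bibitem[Ti]{Ti} Tits J.: {\it Reductive groups over local fields}, Proc. Sympos. Pure Math. {\bf 33}, Part 1, AMS, 1979, 29--69.

\end{thebibliography}
\end{document}
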